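\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\def\IZ{\mathbb Z}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\IH{\mathbb H}
\def\Sg{\Sigma}

\title{Hyperbolic 4-Manifolds with Lefschetz Fibrations over the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
ABSTRACT: There is a cusped real hyperbolic $4$-manifold of finite volume which is a Lefschetz fibration over the torus, with punctured fibers and four singular fibers. No other closed base and no smaller number of singular fibers is possible. The genus of the fiber can be any $g\geq 5$. Every hyperbolic $4$-manifold commensurable with the ideal right-angled $24$-cell has a finite cover with a Lefschetz fibration over the torus.
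\end{quote}

\section{Introduction}

Every hyperbolic $3$-manifold of finite volume has a finite cover which is a surface bundle over the circle \cite{a,w}. In dimension four the Gauss--Bonnet formula
\begin{equation}\label{gb}
e(M)=\frac{3}{4\pi^2}\,{\rm Vol}(M)
\end{equation}
rules out bundles over the circle and over the torus. A Lefschetz fibration over the torus is the nearest substitute. Its Euler characteristic is its number of singular fibers, so on a hyperbolic manifold the singular fibers count the volume. Whether a closed hyperbolic $4$-manifold can have a Lefschetz fibration is asked in \cite{m1}. Here we answer the question for manifolds with cusps. As for a fibered knot complement, the fibers then have punctures. We know of no earlier example of a Lefschetz fibration on a real hyperbolic $4$-manifold of finite volume.

Korkmaz and Ozbagci \cite{ko} studied the least positive number $N(g,h)$ of singular fibers among relatively minimal Lefschetz fibrations with fiber genus $g$ and base genus $h$. Write $H(g,h)$ for the least number of singular fibers when the fiber is a punctured surface of genus $g$, the base is closed of genus $h$, and the total space is hyperbolic of finite volume (Definition \ref{df}). Put $H(g,h)=\infty$ if there is no such fibration.

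\begin{thm}\label{thm1}
$H(g,1)=4$ for every $g\geq 5$, and $H(g,h)=\infty$ if $h\neq 1$ or $g\leq 2$. For $g\geq 5$ and $h=1$, the numbers of singular fibers that occur are exactly the positive multiples of $4$.
\end{thm}

A single manifold provides all the minimal examples.

\begin{thm}\label{thm2}
There is an orientable hyperbolic $4$-manifold $M$ of volume $16\pi^2/3$ which has, for every $g\geq 5$, infinitely many non-isomorphic Lefschetz fibrations over the torus with punctured fibers of genus $g$. Each has four singular fibers.
\end{thm}

The manifold $M$ is commensurable with the ideal right-angled $24$-cell, or equivalently with the integral Lorentz group ${\rm O}(4,1;\IZ)$. This class contains the manifolds of minimal volume found by Ratcliffe and Tschantz \cite{rt}, and we obtain a virtual fibering theorem for it.

\begin{cor}\label{cor}
Every hyperbolic $4$-manifold commensurable with the ideal right-angled $24$-cell has a finite cover which is a Lefschetz fibration over the torus with punctured fibers.
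\end{cor}

The closest earlier result is that of Battista and Martelli \cite{bm}, who found circle-valued Morse functions on hyperbolic $4$-manifolds with all critical points of index two. Our proof uses two known ideas. Martelli \cite{m2} discovered that the complement of suitable Lagrangian tori in a product of two genus two surfaces is hyperbolic; Proposition \ref{hyp} is a version of this, and we claim no novelty for it. Maps from a product of surfaces to a torus, obtained by adding branched coverings, were studied by Dimca, Papadima and Suciu \cite{dps}. What we add is a choice of the tori and of the coverings for which every torus is transverse to the fibers.

\section{Definitions and Proofs}

\begin{df}\label{df}
Let $X$ and $B$ be closed connected oriented manifolds of dimensions four and two. A smooth map $\pi:X\to B$ with connected fibers is a Lefschetz fibration if its critical points have distinct images and, near each of them, $\pi(z,w)=z^2+w^2$ in orientation preserving complex charts.

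Let $S\subset X$ be a nonempty closed surface, not necessarily connected, such that $\pi|_S$ is a local diffeomorphism. We call the restriction of $\pi$ to $X\setminus S$ a Lefschetz fibration with punctured fibers. It is hyperbolic if $X\setminus S$ has a complete metric of curvature $-1$ and finite volume.
\end{df}

The genus of such a fibration is the genus of the closed regular fiber. Its monodromy takes values in the mapping class group of a punctured surface, and is a right Dehn twist around each singular fiber. We do not require $X\to B$ to be relatively minimal, although our examples are. Standard facts on Lefschetz fibrations are in \cite{gs}. We write $e$ and $\sigma$ for the Euler characteristic and the signature, and $T=\IR^2/\IZ^2=\IC/\IZ[i]$.

We begin with the obstructions.

\begin{prop}\label{obs}
Suppose that a hyperbolic Lefschetz fibration with punctured fibers has fiber genus $g$, base genus $h$ and $k$ singular fibers. Then $h=1$, $g\geq 3$, and $k$ is a positive multiple of $4$.
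\end{prop}

\begin{proof}
Let $S_0$ be a component of $S$, and let $Y$ be its normal circle bundle. The surface $S_0$ is orientable, as it covers $B$. The corresponding end of $X\setminus S$ has a neighborhood $Y\times(0,\infty)$. Being a cusp, it also has a neighborhood $E\times(0,\infty)$ with $E$ a closed flat $3$-manifold. Hence $Y$ is homotopy equivalent to $E$, so it is aspherical and $\pi_1(Y)$ is virtually abelian. This forces $S_0$ to be a torus with trivial normal bundle. Therefore $h=1$ and every cusp section is a flat $3$-torus. It follows from \eqref{gb} that $k=e(X)=e(X\setminus S)>0$.

By a theorem of Long and Reid (\cite{lr}; see also \cite{krt}), the signature of an oriented hyperbolic $4$-manifold of finite volume is, up to sign, the sum of the $\eta$-invariants of its cusp sections. A flat $3$-torus has an orientation reversing isometry, so its $\eta$-invariant is zero. Novikov additivity now gives $\sigma(X)=0$. The total space of a Lefschetz fibration is almost complex, so $4$ divides $e(X)+\sigma(X)=k$.

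If $g\leq 2$, then $\sigma(X)$ is a sum of contributions of the singular fibers \cite{gs,ma}. A fiber containing a $(-1)$-sphere contributes $-1$. Any other singular fiber contributes $-2/3$ if $g=1$, and $-3/5$ or $-1/5$ if $g=2$. This is incompatible with $k>0$ and $\sigma(X)=0$.
\end{proof}

We next describe a tiling of the surface of genus two. The coordinate axes cut the octagon
\[
O=\{(x,y)\in\IR^2:\ |x|\leq 2,\ |y|\leq 2,\ |x|+|y|\leq 3\}
\]
into four pentagons, one in each quadrant. Label the sides of each pentagon by $\IZ_5$, in cyclic order:
\[
\begin{array}{c|c|c|c|c}
0&1&2&3&4\\ \hline
\text{diagonal}&\text{on }|y|=2&\text{on the $y$-axis}&\text{on the $x$-axis}&\text{on }|x|=2
\end{array}
\]
Take two copies $O_+$ and $O_-$ of $O$, with opposite orientations. Glue each horizontal or vertical side of $O_+$ to the same side of $O_-$ by the identity. Glue each diagonal side of $O_+$ to the opposite side of $O_-$ by $p\mapsto -p$.

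The result is a closed oriented surface $\Sg$ with $8$ pentagons, $20$ edges and $10$ vertices, so it has genus two. Four pentagons meet at each vertex, and the gluings preserve the labels of sides and of corners. Make every pentagon a copy of the regular right-angled hyperbolic pentagon $P$, with sides $s_0,\dots,s_4$. Then $\Sg$ is a hyperbolic surface, and the edges labeled $i$ form a union $C_i$ of disjoint simple closed geodesics. There are two geodesics in $C_0$ and one in each other $C_i$. For $i\neq j$, the sets $C_i$ and $C_j$ meet only if $j=i\pm1$. Hence
\[
S=\bigcup_{i\in\IZ_5}C_i\times C_{2i}\ \subset\ \Sg\times\Sg
\]
is a union of eight disjoint tori. Put $M=(\Sg\times\Sg)\setminus S$.

\begin{prop}[compare \cite{m2}]\label{hyp}
The manifold $M$ has a complete hyperbolic metric of volume $16\pi^2/3$. It is commensurable with the ideal right-angled $24$-cell.
\end{prop}

\begin{proof}
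There is a right-angled polytope $\Delta\subset\IH^4$ of finite volume, commensurable with the ideal $24$-cell, with the following combinatorics \cite{rt,pv}. Its ten facets are indexed by the two-element subsets of $\IZ_5$. For each $k\in\IZ_5$ it has one finite vertex, lying on the four facets that contain $k$, and one ideal vertex, lying on the six facets that do not. The link of an ideal vertex is a cube, whose opposite faces correspond to disjoint subsets. In the Klein model, $\Delta$ is a convex Euclidean polytope. Cutting off its ideal vertices gives a simple polytope $\Delta'$ with five new facets $t_k$.

Now regard $P\times P$ as a convex Euclidean polytope. Put
\[
a_k=\{k-1,k+1\},\qquad b_k=\{k-2,k+2\},
\]
and call the facets $s_i\times P$ and $P\times s_j$ by the names $a_{2i}$ and $b_j$. Two distinct subsets $a_k,a_l$ intersect exactly when the corresponding facets do, and likewise for $b_k,b_l$. The subsets $a_k,b_l$ intersect exactly when $k\neq l$. The five squares $s_i\times s_{2i}$, along which the facets $a_k$ and $b_k$ meet, are pairwise disjoint. Cutting them off gives a simple polytope $Q$ with five new facets $t_k$.

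Five of the $25$ vertices of $P\times P$ survive in $Q$. Each lies on four facets whose names intersect pairwise, and four such subsets have a common element. The facet $t_k$ has eight vertices, given by choosing one facet from each of the pairs
\[
\{a_k,b_k\},\qquad \{a_{k-2},a_{k+2}\},\qquad \{b_{k-1},b_{k+1}\}.
\]
These are the three partitions of $\IZ_5\setminus\{k\}$ into two-element subsets. So $Q$ and $\Delta'$ have the same incidences between vertices and facets, and are combinatorially equivalent.

The manifold $\Sg\times\Sg$ consists of $64$ copies of $P\times P$, glued along facets by identity maps. The $64$ copies of $Q$ form the exterior $W$ of a regular neighborhood of $S$. Glue $64$ copies of $\Delta$ by the same rule. Every face of $\Delta$ in $\IH^4$ corresponds to a face of $P\times P$, so $2^j$ copies fit together like orthants around each face of codimension $j$. We obtain a hyperbolic manifold $M'$. It is a finite cover of the reflection orbifold $\Delta$, so it is complete and has finite volume.

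Both $M$ and $M'$ are PL homeomorphic to the interior of $W$. Smooth $4$-manifolds which are PL homeomorphic are diffeomorphic \cite{hm}, so $M\cong M'$. The volume follows from \eqref{gb}, since $e(M)=e(\Sg\times\Sg)=4$.
\end{proof}

The tiling was chosen so that one circle-valued function is monotone along all of the geodesics at once.

\begin{lemma}\label{height}
There is a smooth map $f:\Sg\to\IR/\IZ$ with the following properties.
\begin{enumerate}
\item[(a)] The restriction of $f$ to each $C_i$ has no critical points. On one component of $C_0$ it has degree $\pm1$.
\item[(b)] The only critical points of $f$ are two nondegenerate saddles, with values $\pm 1/4$.
\item[(c)] Each singular level is a figure eight. Their complement consists of three annuli $A_0,A_1,A_2$, where $A_0$ lies over $(1/4,3/4)$ and $A_1,A_2$ lie over $(-1/4,1/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct functions $F_\pm:O_\pm\to\IR$ and put $f=F_\pm/2 \bmod 1$. At the vertices they are given by $F_\pm(-p)=-F_\pm(p)$ and the table
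\[
\begin{array}{c|ccccccc}
p&(0,0)&(2,0)&(2,1)&(1,2)&(0,2)&(-1,2)&(-2,1)\\ \hline
F_+&0&4&5&4&3&2&-3\\
F_-&0&-2&-1&0&-1&-2&3
\end{array}
\]
The difference $F_+(p)-F_-(p)$ is $4$ at the vertices of the top side and $6$ at those of the right side. The difference $F_+(p)-F_-(-p)$ is $4$ at the ends of the diagonal side in the first quadrant, and $0$ at the ends of the one in the second. The opposite sides give the negatives of these numbers. All are even. So we can interpolate monotonically along the edges, keeping these differences constant, to define $f$ on $\bigcup C_i$.

The function increases along the whole of each closed geodesic when they are oriented as follows:
\begin{itemize}
\item $C_1$ runs to the right along the top and bottom sides;
\item $C_4$ runs upward along the left and right sides;
\item $C_2$ runs upward in $O_+$ and downward in $O_-$;
\item $C_3$ runs to the right in $O_+$ and to the left in $O_-$;
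\item one component $c$ of $C_0$ runs in $O_+$ from $(1,2)$ to $(2,1)$, then from $(-2,-1)$ to $(-1,-2)$;
\item the other runs in $O_+$ from $(-2,1)$ to $(-1,2)$, then from $(1,-2)$ to $(2,-1)$.
\end{itemize}
Along $c$ the total increase of $F_+$ is $2$, so $f|_c$ has degree one. Only two geodesics pass through each vertex. We may therefore take $f$ to be smooth near $\bigcup C_i$ and to satisfy (a).

It remains to fill in the pentagons. In the first two quadrants the values at the vertices, in cyclic order from the origin, are
\[
\begin{array}{c|cc}
&\text{first quadrant}&\text{second quadrant}\\ \hline
F_+&0,\,4,\,5,\,4,\,3&0,\,3,\,2,\,-3,\,-4\\
F_-&0,\,-2,\,-1,\,0,\,-1&0,\,-1,\,-2,\,3,\,2
\end{array}
\]
and the other two quadrants have their negatives. In six pentagons the boundary function has one local maximum and one local minimum. Extend it without critical points, with level arcs joining the boundary points of equal height. In the first quadrant of $O_-$ it has two local maxima, of value $0$, and two local minima, of values $-2$ and $-1$. Extend it with a single saddle, of value $-1/2$. In the third quadrant of $O_-$ use a single saddle of value $1/2$. This gives (b).

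For (c), consider the graph whose points are the components of the level sets. Direct its edges by increasing $f$, and let their lengths be the variation of $f$. The graph has two trivalent vertices, and each edge has length in $1/2+\IZ$. No regular level circle lies in the interior of a pentagon, since $f$ has no local extrema. So each is crossed by one of the closed geodesics, always in the same direction, and is therefore nonseparating. Thus the graph is a theta graph. One edge $E_0$ runs from one vertex to the other, and two edges $E_1,E_2$ run back. The curve $c$ projects to a directed closed path of length $1$. After renumbering, this path is $E_0E_1$, and both of these edges have length $1/2$.

In each of the four pentagons of the second and fourth quadrants, the set $F_\pm=0$ is an arc from the origin to the diagonal side. On these diagonal sides $F_+(p)=F_-(-p)$, so the four arcs form a level circle. This circle misses $c$, so it belongs to $E_2$. From the origin of $O_-$ one reaches one saddle by decreasing $f$ by $1/4$, and the other by increasing it by $1/4$. Hence $E_2$ has length $1/2$ and lies over $[-1/4,1/4]$. This proves (c).
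\end{proof}

\begin{lemma}\label{cover}
For every $d\geq 2$ there is a smooth branched covering $\varphi:\Sg\to T$ of degree $d$, with first coordinate $f$, which is surjective on $\pi_1$. It is an orientation preserving local diffeomorphism away from the saddles of $f$. Near each saddle it is $z\mapsto z^2+{\rm const}$ in an oriented complex chart.
\end{lemma}

\begin{proof}
Orient the level curves of $f$ so that a $1$-form $\beta$ is positive on them exactly when $df\wedge\beta>0$. Let $\ell_j$ be a level circle in $A_j$, and put $w_1=d-1$, $w_2=1$, $w_0=d$.

Near each saddle choose an oriented chart with $f={\rm Re}\,z^2+{\rm const}$, and set $\beta=d({\rm Im}\,z^2)$ on a small disc. The two loops of the figure eight are isotopic to $\ell_1$ and $\ell_2$. If the disc is small enough, $\beta$ extends to a closed form near the figure eight which is positive along the loops and has periods $w_1,w_2$ on them. Then $df\wedge\beta>0$, except at the saddle, on a thin neighborhood bounded by level circles.

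Take coordinates $(f,\theta)$ on $A_j$, with $\theta\in\IR/\IZ$ increasing along the level circles. Near either end of $A_j$ we have $\beta=w_j\,d\theta+du$ for a function $u$ with $w_j+\partial u/\partial\theta>0$. This inequality is preserved by convex combinations whose coefficients depend only on $f$. So $\beta$ extends to a closed form on $\Sg$, with $df\wedge\beta>0$ away from the saddles.

Complete $\ell_1,\ell_2$ to a basis of $H_1(\Sg;\IZ)$ by dual curves $m_1,m_2$. Adding to $\beta$ a form $\rho(f)\,df$ supported in $A_j$, for $j=1,2$, changes its period on $m_j$ by any desired amount. It changes neither the other three periods nor $df\wedge\beta$. We may thus assume that $\beta=df'$ for a map $f':\Sg\to\IR/\IZ$. Put $\varphi=(f,f')$.

The integral of $\beta$ over every regular level set is $d$, so $\varphi$ has degree $d$. The image of $\pi_1(\Sg)$ contains $\varphi_*[\ell_2]=(0,1)$ and $\varphi_*[c]=(1,*)$, so it is all of $\IZ^2$.
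\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\varphi_1$ and $\varphi_2$ be the maps of Lemma \ref{cover}, of degrees $d_1=2$ and $d_2=g-3$. Let $\Lambda_j\subset\IR P^1$ be the set of images under $d\varphi_j$ of the tangent lines to the curves $C_i$. It is compact, and by Lemma \ref{height}(a) it does not contain the vertical line. The shear $A(x,y)=(x,y+nx)$ is an automorphism of $T$ for $n\in\IZ$. As $n\to\infty$, it carries $\Lambda_2$ into any given neighborhood of the vertical line. Thus, for all large $n$,
\begin{equation}\label{disj}
\Lambda_1\cap A\Lambda_2=\emptyset .
\end{equation}

The shear spoils the complex normal form at the two branch points, so we restore it. A small disc $D$ about a saddle, disjoint from the $C_i$, is mapped by $A\varphi_2$ onto a disc $D'$ as a double branched covering. Since $\det A>0$, there is a diffeomorphism of $D'$ which is the identity near $\partial D'$ and is affine with linear part $A^{-1}$ near the branch value. It can be chosen to move the branch value to any nearby point. Compose $A\varphi_2|_D$ with such a diffeomorphism at each saddle, and call the resulting map $\psi$. It has all the properties in Lemma \ref{cover} except that its first coordinate has changed on the two discs, and it equals $A\varphi_2$ near $\bigcup C_i$. We choose its branch values so that their four sums with the branch values of $\varphi_1$ are distinct.

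Define
\[
\pi:\Sg\times\Sg\to T,\qquad \pi(p,q)=\varphi_1(p)+\psi(q).
\]
This is a submersion unless both $p$ and $q$ are saddles. Near each of these four points it is $z^2+w^2+{\rm const}$, in charts compatible with the product orientation. The components of the fibers form a finite unbranched cover of $T$ through which $\pi$ factors. Since $\pi$ is surjective on $\pi_1$, the fibers are connected. So $\pi$ is a Lefschetz fibration with four singular fibers.

A generic fiber projects to the first factor as a branched covering of degree $d_2$. It is simply ramified at the $2d_1$ points of the fiber at which $q$ is a saddle, and nowhere else. Hence the fiber has Euler characteristic $-2d_2-2d_1$, and genus $d_1+d_2+1=g$.

Let $\gamma\times\gamma'$ be a component of $S$. The differential $d\pi$ maps the tangent line of $\gamma$ onto a line in $\Lambda_1$, and that of $\gamma'$ onto a line in $A\Lambda_2$. By \eqref{disj} these lines are different. Therefore $\pi|_S$ is a local diffeomorphism, and $\pi|_M$ is a Lefschetz fibration with punctured fibers. It is hyperbolic by Proposition \ref{hyp}.

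Finally, write $(\varphi_1)_*[\gamma]=(x,y)$ and $(\varphi_2)_*[\gamma']=(x',y')$. By Lemma \ref{height}(a), $xx'\neq0$. The torus $\gamma\times\gamma'$ meets each fiber in $|xy'-x'y+nxx'|$ points. So the number of punctures tends to infinity with $n$, and infinitely many of these fibrations are pairwise non-isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
All the restrictions are in Proposition \ref{obs}. For $g\geq5$, Theorem \ref{thm2} gives a hyperbolic fibration with four singular fibers. Its pullback by a connected covering of $T$ of degree $m$ has the same fiber and $4m$ singular fibers. Its total space is a finite cover of $M$, and so is hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{hyp}, it is enough to treat a connected finite cover $\widetilde M\to M$. Fix one of the fibrations $\pi$ above. Choose a tubular neighborhood $S_0\times D^2$ of each component $S_0$ of $S$ whose discs lie in fibers of $\pi$. A connected finite cover of $S_0\times(D^2\setminus 0)$ has the form $\widetilde S_0\times(D^2\setminus0)$, where $\widetilde S_0$ is a torus covering $S_0$ and punctured discs cover punctured discs. Filling in the tori $\widetilde S_0\times 0$ gives a closed manifold $\widetilde X$. The lift of $\pi$ extends over them as the projection to $\widetilde S_0$ followed by a covering of $T$.

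The resulting map $\widetilde X\to T$ is a local diffeomorphism on the added tori, and its critical points are the lifts of those of $\pi$. Lift it to the finite cover of $T$ corresponding to the image of $\pi_1(\widetilde X)$. This cover is a torus, and the fibers are now connected. A small perturbation near the critical points separates the critical values.
\end{proof}

\bigskip
\noindent{\bf Remarks.}

1) Composing $\pi$ with a projection $T\to S^1$ gives a circle-valued Morse function on $M$ with four critical points, all of index two, as in \cite{bm}. In addition, each of its regular level sets is a surface bundle over the circle.

2) Replace each neighborhood $S_0\times D^2$ by the product of $S_0$ with a one-holed torus, and extend $\pi$ through the projection to $S_0$. This gives a closed Lefschetz fibration over the torus with four singular fibers. Its pieces are aspherical and are glued along $\pi_1$-injective $3$-tori. So it is aspherical, and it contains the hyperbolic manifold $M$ as a $\pi_1$-injective piece.

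3) We have not determined $H(3,1)$ and $H(4,1)$. A surface of genus two has no branched covering of degree one onto a torus, so the formula $g=d_1+d_2+1$ gives nothing below $5$.

4) THE CLOSED CASE.

The question for closed hyperbolic manifolds is not answered here. A Lefschetz fibration of genus at least two on such a manifold would make it symplectic \cite{gs}, contrary to a conjecture of LeBrun \cite{le}. See \cite{st,lm} for related work on orbifolds.

5) THE NUMBERS $N(g,1)$.

Without a hyperbolicity assumption, $3\leq N(g,1)\leq4$ for $g\geq3$, by Stipsicz and Yun \cite{sy} and Hamada \cite{ha}. The value $3$ occurs for $g=19$; an explicit monodromy is given in \cite{bss}. We do not decide the remaining cases. In the hyperbolic case it is the vanishing of the signature that excludes three singular fibers.

\end{document}
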